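\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\DCoh}{\operatorname{DCoh}}
\newcommand{\Dabs}{D^{\mathrm{abs}}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
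\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{X}}

\title[The blowing-up formula for matrix factorizations]{A short proof of
the blowing-up formula for matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lunts and Schn\"urer proved the analog of Orlov's blowing-up formula for
categories of matrix factorizations. We give a short proof of their theorem
in its full generality. The decomposition is established for bounded
complexes of factorizations, whose vanishing can be tested on the underlying
sheaves, and is then carried over by totalization. Orlov's formula is not
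assumed, and the results on factorizations that we need are proved from the
definitions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a regular Noetherian scheme which is separated and has finite
Krull dimension, and let $W$ be any global section of $\cO_X$, possibly zero.
A matrix factorization of $W$ is a $\ZZ/2$-graded vector bundle with an odd
endomorphism whose square is $W$. The triangulated category $\MF(X,W)$ is
obtained from the homotopy category of matrix factorizations by killing the
totalizations of short exact sequences \cite{Or2,Po}.

Fix a regular closed subscheme $Y\subset X$ of pure codimension $r\geq 2$.
The blowing-up $\tX$ of $X$ along $Y$ and its exceptional divisor $E$ form a
cartesian square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
E \ar[r]^-{j} \ar[d]_-{p} & \tX \ar[d]^-{\pi}\\
Y \ar[r]^-{i} & X.
}}
\end{equation}
Put $\cO(1)=\cO_{\tX}(-E)$ and $\cO_E(1)=j^*\cO(1)$. All pullbacks of $W$ are
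again called $W$. The purpose of this note is to give a simple proof of the
following theorem of Lunts and Schn\"urer \cite[Thm.~1.1]{LS}.

\begin{theorem}[see Theorem~\ref{t:main}]\label{t:intro}
The functor $\pi^*\colon \MF(X,W)\to\MF(\tX,W)$ and the functors
\[
j_*(\cO_E(l)\otimes p^*(-))\colon \MF(Y,W)\to\MF(\tX,W),\qquad l\in\ZZ,
\]
are full and faithful, and have admissible essential images $\pi^*\MF(X,W)$
and $\MF(Y,W)_l$. There is a semi-orthogonal decomposition
\[
\MF(\tX,W)=\big\langle \MF(Y,W)_{-r+1},\dots,\MF(Y,W)_{-1},
\pi^*\MF(X,W)\big\rangle .
\]
\end{theorem}

The main difficulty is to show that these subcategories generate. For
complexes of coherent sheaves there is a quick argument: a complex $B$ which
is right orthogonal to all of them satisfies $\bR\pi_*(B(n))=0$ for $r$
consecutive integers $n$, and then $B=0$ because $\cO(1)$ is relatively
ample. The last step is false in $\MF(\tX,W)$, see Remark~\ref{r:false}. The
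proof in \cite{LS} takes a longer way. After developing the theory of
quasi-coherent factorizations, it uses a projective bundle theorem, a result
on factorizations with given support, the cohomology sheaves of
$\bL\pi^*i_*\cO_Y$, and local-to-global principles. Admissibility rests on a
duality theorem for $j_*$, proved by a matrix computation.

We avoid all of these steps by postponing totalization. Let $D(X)$ be the
ordinary bounded derived category of the abelian category of coherent
factorizations of $W$. An object of $D(\tX)$ is zero as soon as its
underlying complex of sheaves is exact, so the quick argument is valid there.
Totalization identifies $\MF(X,W)$ with the quotient of $D(X)$ by the
contractible factorizations, and the functors, the adjunctions and the
decomposition pass to the quotients. Admissibility comes from placing
$\pi^*\MF(X,W)$ once at the end and once at the beginning of the
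decomposition. The proof needs no ground field and no case distinction
on $W$.

Both ingredients have earlier sources, and our contribution is to combine
them. The description of factorization categories as quotients of derived
categories is in Efimov's paper \cite[App.~A]{Ef}, together with the idea of
using it to reduce questions about factorizations to questions about
complexes; see also \cite{PS} and \cite[\S4]{LeS}. It is a variant of a
theorem of Keller--Vossieck \cite{KV} and Rickard \cite{Ri}, and we include a
direct proof. The blowing-up formula for sheaves is due to Orlov \cite{Or1}.
Our computations in section~\ref{s:blowup} follow the approach to it which
goes back to Thomason \cite{Th} and appears in the work of Bergh--Schn\"urer
\cite{BS} and Khan \cite{Kh}. A version for modules over orders is in
\cite{BP}.

Other ways of passing from sheaves to factorizations are known. Full
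faithfulness is transferred in \cite{BDFIK}. Decompositions can be
transferred through the singularity category of the zero fiber of $W$, see
\cite{HLP} and \cite[\S3.5]{BPT}. For Theorem~\ref{t:intro} the latter route
would need Orlov's formula, base change for semi-orthogonal decompositions,
and a comparison with singularity categories of derived zero fibers, since
$W$ may vanish on $Y$. We use only the formalism of derived categories and
textbook facts about schemes and their cohomology.

Section~\ref{s:fact} treats complexes of factorizations and
section~\ref{s:blowup} proves the theorem. Appendix~\ref{s:app} contains the
terminology on semi-orthogonal decompositions and one formal lemma.

\section{Categories of factorizations and of their complexes}\label{s:fact}

All schemes are assumed to be separated, regular, Noetherian and of finite
Krull dimension. Fix such a scheme $S$ and $W\in\Gamma(S,\cO_S)$. Every
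quasi-coherent sheaf on $S$ is the union of its coherent subsheaves, and
every coherent sheaf is a quotient of a vector bundle
\cite[Ex.~II.5.15, Ex.~III.6.8]{Ha}. There are enough injective
quasi-coherent sheaves, and they are injective as $\cO_S$-modules
\cite[II.7.18]{RD}. Graded means $\ZZ/2$-graded, and $\Sigma$ is the change
of parity. Complexes are $\ZZ$-graded, with shift $[1]$.

\subsection{Definitions}

A \emph{factorization} is a graded quasi-coherent sheaf $M$ with an odd
endomorphism $d$ such that $d^2=W$. Morphisms are even maps commuting with
$d$. Factorizations form an abelian category $\cQ(S)$. We denote by
\[
\cV(S)\subset\cC(S)\subset\cQ(S)
\]
the full subcategories where $M$ is a vector bundle, respectively coherent.
Put $\Sigma(M,d)=(\Sigma M,-d)$. A morphism is \emph{null-homotopic} if it
equals $dh+hd$ for an odd map $h$, and $M$ is \emph{contractible} if $\id_M$
is null-homotopic. The \emph{totalization} of a bounded complex $(C,\delta)$
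of factorizations is
\[
\Tot C=\bigoplus\nolimits_n\Sigma^nC^n,\qquad
\text{with endomorphism $\delta+(-1)^nd$ on $C^n$.}
\]
For a morphism $f\colon M\to M'$ we write $\Cone(f)=M'\oplus\Sigma M$ for the
totalization of the complex $M\to M'$ in degrees $-1,0$. The factorization
$\Cone(\id_M)$ is contractible. We regard factorizations as complexes in
degree $0$.

Let $\cE$ be $\cV(S)$ or $\cC(S)$. Its quotient $H(\cE)$ by the
null-homotopic morphisms is triangulated in the usual way, by $\Sigma$ and
$\Cone$. Let $\Dabs(\cE)$ be the Verdier quotient of $H(\cE)$ by the thick
subcategory generated by the totalizations of short exact sequences in $\cE$.
By definition,
\[
\MF(S,W)=\Dabs(\cV(S)),\qquad \DCoh(S,W)=\Dabs(\cC(S)).
\]
We also have the bounded derived category $D^b(\cE)$, the quotient of the
homotopy category of bounded complexes $K^b(\cE)$ by the exact complexes. Let
$\cN(\cE)\subset D^b(\cE)$ be the thick subcategory generated by the
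contractible factorizations in $\cE$. We abbreviate
\[
D(S)=D^b(\cC(S)),\qquad \cN(S)=\cN(\cC(S)).
\]

\subsection{Resolutions}

For a graded quasi-coherent sheaf $N$ we define, as in \cite{Po},
\[
G(N)=N\oplus\Sigma N,\qquad d(x,y)=(Wy,x).
\]
The functor $G$ is exact, and $G(N)$ is contracted by $(x,y)\mapsto(y,0)$.
For a factorization $M$, the morphisms $G(N)\to M$ are the maps
$(x,y)\mapsto gx+dgy$ with $g\colon N\to M$ even. The morphisms $M\to G(N)$
are the maps $m\mapsto(hdm,hm)$ with $h\colon M\to N$ odd. So a
null-homotopic morphism $hd+dh\colon M\to M'$ factors as
\begin{equation}\label{eq:factor}
M\to G(M')\to M'.
\end{equation}
In particular, a contractible $M$ is a direct summand of $G(M)$.

\begin{lemma}\label{l:res}
\leavevmode
\begin{enumerate}
\item Every $M\in\cQ(S)$ has a finite left resolution by factorizations which
are flat as sheaves. If $M$ is coherent, they can be taken in $\cV(S)$.
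\item Every $M\in\cQ(S)$ embeds in some $G(J)$ with $J$ a graded injective
quasi-coherent sheaf, and such a $G(J)$ is injective in $\cQ(S)$.
\item The functor $D^b(\cV(S))\to D(S)$ is an equivalence. The functor
$D(S)\to D^b(\cQ(S))$ is an equivalence onto the complexes with coherent
cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an even surjection $N\to M$ from a direct sum of graded vector
bundles, a finite one if $M$ is coherent. Then $G(N)\to M$ is surjective.
Repeat with the kernel. After $\dim S$ steps the kernel is flat, because the
local rings of $S$ have global dimension at most $\dim S$.

(b) An odd injection $M\to J$ gives an injection $M\to G(J)$. The description
of morphisms into $G(J)$ shows that $\Hom(-,G(J))$ is exact.

(c) We use the following standard criterion \cite[\S\S11--12]{Ke}. Let $\cB$
be a full additive subcategory of an abelian category $\cA$, closed under
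extensions and kernels of epimorphisms. Suppose that for each epimorphism
$A\to B$ with $B\in\cB$ there is a morphism $B'\to A$ with $B'\in\cB$ such
that $B'\to B$ is an epimorphism. Then $D^b(\cB)\to D^b(\cA)$ is full and
faithful, so its essential image is the triangulated subcategory generated
by $\cB$.

For $\cV(S)\subset\cC(S)$, part (a) gives the hypothesis and essential
surjectivity. For $\cC(S)\subset\cQ(S)$, choose a graded coherent subsheaf
$F\subset A$ mapping onto $B$ and take $B'=F+dF$.
\end{proof}

\subsection{Totalization}

The next proposition is essentially known, see \cite[App.~A]{Ef} and the
other references in the introduction. The final argument for faithfulness is
Rickard's \cite{Ri}.

\begin{proposition}\label{p:tot}
For $\cE=\cV(S)$ and $\cE=\cC(S)$, totalization induces an equivalence of
triangulated categories
\[
T\colon D^b(\cE)/\cN(\cE)\to\Dabs(\cE).
\]
\end{proposition}

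\begin{proof}
Totalization respects homotopies, shifts and cones, so it defines a
triangulated functor $K^b(\cE)\to\Dabs(\cE)$. This functor kills contractible
factorizations and short exact sequences. By induction on the length it kills
every bounded exact complex $C^a\to C^{a+1}\to\cdots$. Indeed,
$Z=\ker\delta^{a+2}$ lies in $\cE$, and the cone of the inclusion of the
short exact sequence $C^a\to C^{a+1}\to Z$ is homotopy equivalent to the
shorter exact complex $Z\to C^{a+2}\to\cdots$. Hence $T$ is defined, and it
is surjective on objects. Write $\overline D$ for its source.

\textbf{Step 1:} \emph{Every complex $C$ is isomorphic to $\Tot C$ in
$\overline D$.}
Let $C$ be concentrated in degrees $[a,b]$ with $a<b$, and form the complex
\[
C''=\Big(\Cone(\id_{C^a})\xrightarrow{\delta^a\oplus\id}\Cone(\delta^a)
\xrightarrow{(\delta^{a+1},\,0)}C^{a+2}\to C^{a+3}\to\cdots\Big)
\]
starting in degree $a$. It contains $C$, and the quotient is the exact
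complex $\id\colon\Sigma C^a\to\Sigma C^a$. Let $C'\subset C''$ be the part
in degrees $>a$. Then $C''/C'$ is a shift of the contractible factorization
$\Cone(\id_{C^a})$. So $C\cong C''\cong C'$ in $\overline D$. The complex
$C'$ is concentrated in degrees $[a+1,b]$, and $\Tot C'\cong\Tot C$ in $\cE$,
by multiplying the summand $C^a$ with $(-1)^{a+1}$. Iterating, we get
\[
C\cong(\Sigma^b\Tot C)[-b]\quad\text{in $\overline D$, for all $b\gg0$.}
\]
The right-hand side does not change if we replace $C$ by $\Tot C$. This
proves the claim.

\textbf{Step 2:} \emph{$T$ reflects isomorphisms.}
By \eqref{eq:factor} the functor $\cE\to\overline D$ induces an additive
functor $H(\cE)\to\overline D$. The class of objects it kills is closed under
isomorphisms and direct summands in $H(\cE)$. By Step~1 this class is closed
under $\Sigma$ and $\Cone$, and contains the totalizations of short exact
sequences. So it contains every object which vanishes in $\Dabs(\cE)$. Thus
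$TC=0$ implies $C\cong\Tot C\cong0$ in $\overline D$. Apply this to the cone
of a morphism.

\textbf{Step 3:} \emph{$T$ is full and faithful.}
By Step~1 it suffices to check fullness on objects of $\cE$. A morphism in
$\Dabs(\cE)$ has the form $T(f)T(s)^{-1}$ with $f,s$ morphisms of $\cE$. By
Step~2, $s$ is invertible in $\overline D$, so our morphism is $T(fs^{-1})$.

Now let $T\phi=0$, and let $\psi$ be the morphism following $\phi$ in a
triangle. Then $T\psi$ has a left inverse, which by fullness has the form
$T\rho$. By Step~2, $\rho\psi$ is invertible. Since $\rho\psi\phi=0$, we get
$\phi=0$.
\end{proof}

\begin{corollary}\label{c:quot}
Inclusion and totalization induce equivalences
\[
\MF(S,W)\xrightarrow{\ \sim\ }\DCoh(S,W)\xleftarrow{\ \sim\ }D(S)/\cN(S).
\]
\end{corollary}

\begin{proof}
A contractible $M\in\cC(S)$ is a direct summand of $G(M)$. Applying $G$ to a
finite resolution of the graded sheaf $M$ by vector bundles, we resolve
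$G(M)$ by contractible objects of $\cV(S)$. So the equivalence
$D^b(\cV(S))\to D(S)$ identifies $\cN(\cV(S))$ with $\cN(S)$. Now use both
cases of Proposition~\ref{p:tot}.
\end{proof}

From now on we identify these three categories.

\subsection{Derived functors}

Let $f\colon S'\to S$ be proper. The functors $f^*$ and $f_*$ on sheaves
give an adjoint pair between $\cQ(S)$ and $\cQ(S')$. We derive them with the
resolutions of Lemma~\ref{l:res}. These are flat, respectively injective,
resolutions of the underlying sheaves. Hence $\bL f^*$ and $\bR f_*$ become
the usual derived functors when $d$ is forgotten. In particular they preserve
bounded coherent cohomology, and $\bR f_*$ is compatible with composition.
The derived functors of an adjoint pair are adjoint \cite[\S\S13--15]{Ke}, so
by Lemma~\ref{l:res}(c) we obtain an adjunction $(\bL f^*,\bR f_*)$ between
$D(S)$ and $D(S')$.

Let $j\colon E\to S$ be the inclusion of a regular effective Cartier divisor.
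The exact functor $j_*\colon\cQ(E)\to\cQ(S)$ has the right adjoint
$\sHom(\cO_E,-)$, whose right derived functor we denote by $j^!$. If $J$ is
injective as a sheaf, then $\sHom(-,J)$ turns
$0\to\cO_S(-E)\to\cO_S\to\cO_E\to0$ into an exact sequence
$0\to\sHom(\cO_E,J)\to J\to J(E)\to0$. For $B\in D(S)$ this gives a triangle
\begin{equation}\label{eq:divisor}
j_*j^!B\to B\to B(E)\to j_*j^!B[1].
\end{equation}
Hence $j^!$ maps $D(S)$ to $D(E)$, and we have an adjunction $(j_*,j^!)$
between these categories. For $M\in\cC(S)$ the triangle shows that $j^!M$ has
cohomology only in degrees $0$ and $1$, namely
\begin{equation}\label{eq:H}
H^0(j^!M)=\ker\big(M\to M(E)\big),\qquad H^1(j^!M)=M(E)|_E .
\end{equation}

\begin{lemma}\label{l:descend}
The functors $\bL f^*$, $\bR f_*$, $j^!$ and tensoring with a line bundle
preserve the subcategories $\cN(-)$. Hence these functors and their
adjunctions descend to the categories $\MF(-,W)$.
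\end{lemma}

\begin{proof}
Let $F$ be one of these functors. The thick subcategory $\cN(-)$ is generated
by the objects $G(N)$ with $N$ graded coherent. The functor $G$ commutes with
the underived functors, and it takes a flat or injective resolution of $N$ to
such a resolution of $G(N)$. So $F(G(N))\cong G(F(N))$. This complex has
finitely many nonzero cohomology objects $G(H^qF(N))$, which are coherent and
contractible. Hence it lies in $\cN(-)$. Units and counits descend along with
the functors and still satisfy the triangle identities.
\end{proof}

The functor $\bL f^*$ is computed termwise on complexes in $\cV(S)$. Twists
and direct images under closed embeddings are computed termwise on all
complexes. They therefore commute with $\Tot$, and descend to the obvious
functors $f^*$ on $\MF$ and $j_*$ on $\DCoh$ and to the obvious twists. These
are the functors meant in Theorem~\ref{t:intro} and in \cite{LS}.

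\begin{remark}\label{r:descend}
The quotient functors $D(-)\to\MF(-,W)$ are triangulated and essentially
surjective. So the following kinds of statements about composites of the
above functors pass from $D(-)$ to $\MF(-,W)$: the unit of an adjunction is
invertible; a functor is zero; the images of some functors generate their
common target as a triangulated category. By Lemma~\ref{l:res}(c), the
objects of $\cV(-)$ generate $D(-)$, so statements of the first two kinds
need only be checked on these objects.
\end{remark}

\section{Semi-orthogonal decompositions for blowing-ups}\label{s:blowup}

We return to the square \eqref{eq:square}. The ideal of $Y$ is locally
generated by a regular sequence of length $r$, the scheme $\tX$ is regular,
and $p$ is a $\PP^{r-1}$-bundle with twisting sheaf $\cO_E(1)$
\cite[\S6.3.1, Thm.~8.1.19]{Liu}. So section~\ref{s:fact} applies to all four
schemes. We write $(n)$ for the twist by $\cO(n)$ or $\cO_E(n)$; note that
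$B(E)=B(-1)$.

\subsection{Cohomology of sheaves}

We need three classical facts.

\begin{lemma}\label{l:sheaves}
\leavevmode
\begin{enumerate}
\item $\bR p_*\cO_E=\cO_Y$, and $\bR p_*\cO_E(n)=0$ for $-r<n<0$.
\item $\bR\pi_*\cO_{\tX}=\cO_X$.
\item A bounded complex $B$ of coherent sheaves on $\tX$ is exact if
$\bR\pi_*(B(n))=0$ for $r$ consecutive integers $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that the ideal of $Y$ has $r$
generators. They embed $\tX$ in $\PP^{r-1}_X$, compatibly with $\cO(1)$. By
Serre's theorems \cite[II.5.17, III.5.2]{Ha}, if $F$ is a coherent sheaf on
$\tX$ and $n\gg0$, then $F(n)$ is globally generated and has no higher
cohomology.

(a) This is the cohomology of projective space \cite[III.5.1]{Ha}.

(b) We have $\pi_*\cO_{\tX}=\cO_X$ because $\pi$ is proper and birational and
$X$ is normal. For $q>0$ and $n\geq0$ the sequence
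\[
H^q(\tX,\cO(n+1))\to H^q(\tX,\cO(n))\to H^q(E,\cO_E(n))=0
\]
is exact. Descending induction from $n\gg0$ gives $H^q(\tX,\cO)=0$.

(c) The Koszul complex of the homogeneous coordinates is an exact complex of
vector bundles
\[
0\to\cO\to\cO(1)^{\oplus r}\to\dots\to\cO(r-1)^{\oplus r}\to\cO(r)\to0 .
\]
Tensoring it with $B(m)$ shows that if $\bR\pi_*(B(n))$ vanishes for
$m\leq n<m+r$, then it vanishes for $n=m+r$. So it vanishes for all $n\gg0$.
For $n\gg0$ the finitely many nonzero sheaves $H^q(B)(n)$ have no higher
cohomology, whence
\[
\Gamma(\tX,H^q(B)(n))=H^q\big(\bR\Gamma(\tX,B(n))\big)=0 .
\]
Since they are also globally generated, $H^q(B)=0$ for all $q$.
\end{proof}

\subsection{The decomposition}

We abbreviate $\bL\pi^*$ and $\bL p^*$ to $\pi^*$ and $p^*$. The functor
$\pi^*\colon D(X)\to D(\tX)$ has the right adjoint $\bR\pi_*$. For $l\in\ZZ$
we define $\Phi_l\colon D(Y)\to D(\tX)$ and its right adjoint $\Psi_l$ by
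\[
\Phi_lM=j_*\big((p^*M)(l)\big),\qquad
\Psi_lB=\bR p_*\big((j^!B)(-l)\big).
\]
We keep the same names for the adjoint pairs induced on the categories
$\MF(-,W)$ by Lemma~\ref{l:descend}.

\begin{theorem}\label{t:main}
Let $\cX$ and $\cY_l$ be the essential images in $\MF(\tX,W)$ of
$\pi^*\colon\MF(X,W)\to\MF(\tX,W)$ and
$\Phi_l\colon\MF(Y,W)\to\MF(\tX,W)$, for $l\in\ZZ$.
\begin{enumerate}[label=\textup{(MF\arabic*)}]
\item\label{MF1} The functors $\pi^*$ and $\Phi_l$ are full and faithful.
\item\label{MF2} For each $0\leq a\leq r-1$ there is a semi-orthogonal
decomposition
\[
\MF(\tX,W)=\big\langle\cY_{-a},\dots,\cY_{-1},\ \cX,\
\cY_0,\dots,\cY_{r-2-a}\big\rangle .
\]
\item\label{MF3} The subcategories $\cX$ and $\cY_l$ are admissible.
\end{enumerate}
\end{theorem}

In \ref{MF2} the category $\cX$ comes first for $a=0$ and last for $a=r-1$.
The latter case is the decomposition of Theorem~\ref{t:intro}. In the proofs
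of \ref{MF1} and \ref{MF2} we compute in the categories $D(-)$ and conclude
by Remark~\ref{r:descend}.

\begin{proof}[Proof of \ref{MF1}]
We show that the units are invertible on objects of $\cV(-)$. This can be
checked locally on the underlying sheaves. For $M\in\cV(X)$ the unit
$M\to\bR\pi_*\pi^*M$ is thus invertible by Lemma~\ref{l:sheaves}(b). In the
same way Lemma~\ref{l:sheaves}(a) gives, for $M\in\cV(Y)$,
\begin{equation}\label{eq:p}
M\xrightarrow{\ \sim\ }\bR p_*p^*M,\qquad
\bR p_*\big((p^*M)(n)\big)=0\quad\text{for $-r<n<0$.}
\end{equation}

Let $M\in\cV(Y)$ and $N=(p^*M)(l)$. The map $j_*N\to(j_*N)(E)$ is zero. So by
\eqref{eq:H} the truncation triangle of $j^!j_*N$ is
\[
N\to j^!j_*N\to N(-1)[-1]\to N[1],
\]
and its first morphism is the unit. Twisting by $-m$ and applying $\bR p_*$
we obtain, for any $m\in\ZZ$, a triangle
\begin{equation}\label{eq:PsiPhi}
\bR p_*\big((p^*M)(l-m)\big)\to\Psi_m\Phi_lM\to
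\bR p_*\big((p^*M)(l-m-1)\big)[-1]\to{}.
\end{equation}
For $m=l$ the third term vanishes by \eqref{eq:p}, since $r\geq2$. Hence the
unit $M\to\bR p_*p^*M\to\Psi_l\Phi_lM$ is invertible.
\end{proof}

\begin{proof}[Proof of semi-orthogonality in \ref{MF2}]
By adjunction it suffices to show that
\begin{alignat*}{2}
\Psi_m\Phi_l&=0&\qquad&\text{for $0<m-l\leq r-2$,}\\
\bR\pi_*\Phi_l&=0&&\text{for $-r<l<0$,}\\
\Psi_l\pi^*&=0&&\text{for $0\leq l\leq r-2$.}
\end{alignat*}
In the first case both outer terms of \eqref{eq:PsiPhi} vanish by
\eqref{eq:p}. In the second case, for $M\in\cV(Y)$, we have
$\bR\pi_*\Phi_lM=i_*\bR p_*((p^*M)(l))=0$ by \eqref{eq:p}. In the third case
let $M\in\cV(X)$. The map $\pi^*M\to(\pi^*M)(E)$ is injective, so
\eqref{eq:H} gives $j^!\pi^*M\cong(p^*i^*M)(-1)[-1]$. Therefore
\[
\Psi_l\pi^*M\cong\bR p_*\big((p^*i^*M)(-l-1)\big)[-1]=0,
\]
again by \eqref{eq:p}.
\end{proof}

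\begin{proof}[Proof of completeness in \ref{MF2}]
We show that the images of $\pi^*$ and of the $\Phi_l$ with
$-a\leq l\leq r-2-a$ generate $D(\tX)$. The two preceding proofs verify the
hypotheses of Lemma~\ref{l:formal} for these functors, ordered as in
\ref{MF2}. By part (b) of that lemma, we have to show that an object
$B\in D(\tX)$ killed by their right adjoints is zero.

Twisting \eqref{eq:divisor} by $-l$ and applying $\bR\pi_*$ gives a triangle
\[
i_*\Psi_lB\to\bR\pi_*(B(-l))\to\bR\pi_*(B(-l-1))\to i_*\Psi_lB[1].
\]
Its first term vanishes for $-a\leq l\leq r-2-a$. So the $r$ objects
$\bR\pi_*(B(n))$ with $a-r+1\leq n\leq a$ are isomorphic to each other. One
of them is $\bR\pi_*B=0$, hence all are zero. By Lemma~\ref{l:sheaves}(c) the
complex of sheaves underlying $B$ is exact. This means that $B=0$ in
$D(\tX)$.
\end{proof}

\begin{proof}[Proof of \ref{MF3}]
We apply Lemma~\ref{l:formal}(c) in $\MF(\tX,W)$. It shows that the first
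member of each decomposition in \ref{MF2} is admissible. For $a=0$ this is
$\cX$, and for $a=r-1$ it is $\cY_{-r+1}$. The twist by $\cO(l+r-1)$ is an
autoequivalence of $\MF(\tX,W)$ which takes $\cY_{-r+1}$ to $\cY_l$. So every
$\cY_l$ is admissible.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:intro} are now proved.

\begin{remark}\label{r:false}
The argument for completeness cannot be run in $\MF(\tX,W)$ itself. As in
\cite[\S3.3]{LS}, let $X=\Spec k[x,y]$ for a field $k$, let $Y$ be the origin
and let $W=x$. Then $\MF(X,W)=0$, so $\bR\pi_*(B(n))$ vanishes in $\MF(X,W)$
for all $B$ and all $n$. On the other hand $\MF(\tX,W)\simeq\MF(\Spec k,0)$
is the category of finite-dimensional graded vector spaces.
\end{remark}

\appendix

\section{Adjoint functors and semi-orthogonal decompositions}\label{s:app}

A strictly full triangulated subcategory of a triangulated category $\cT$ is
\emph{admissible} if its inclusion has a left and a right adjoint. A sequence
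$\cS_1,\dots,\cS_n$ of strictly full triangulated subcategories is
\emph{semi-orthogonal} if $\Hom(\cS_t,\cS_s)=0$ for $t>s$. It is
\emph{complete} if it generates $\cT$ under shifts and cones. A
\emph{semi-orthogonal decomposition} is a sequence with both properties. The
following lemma is standard, cf.\ \cite[\S1]{BK}.

\begin{lemma}\label{l:formal}
For $1\leq s\leq n$ let $F_s\colon\cT_s\to\cT$ be a triangulated functor with
right adjoint $R_s$ and essential image $\cS_s$. Assume that the units
$\id\to R_sF_s$ are invertible and that $R_tF_s=0$ for $t>s$.
\begin{enumerate}
\item The $F_s$ are full and faithful, and $\cS_1,\dots,\cS_n$ is
semi-orthogonal.
\item If every object killed by all $R_s$ is zero, the sequence is complete.
\item If the sequence is complete, then $\cS_1$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the adjunctions. Given $B\in\cT$, put $B_n=B$ and
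define $B_{n-1},\dots,B_0$ by completing the counits to triangles
\[
F_sR_sB_s\to B_s\to B_{s-1}\to F_sR_sB_s[1].
\]
The functor $R_s$ inverts the first morphism because the unit is invertible,
and $R_t$ kills the first object for $t>s$. By descending induction
$R_tB_{s-1}=0$ for all $t\geq s$. So all $R_t$ kill $B_0$.

In case (b) we get $B_0=0$, and the triangles show that $B$ is an iterated
extension of objects of $\cS_1,\dots,\cS_n$.

In case (c) the object $B_0$ is right orthogonal to all $\cS_s$, hence to
$\cT$. So again $B_0=0$, and $B_1\in\cS_1$. The cone of $B\to B_1$ is an
iterated extension of objects of $\cS_2,\dots,\cS_n$. Therefore
$\Hom(B_1,A)\to\Hom(B,A)$ is bijective for all $A\in\cS_1$, and
$B\mapsto B_1$ defines a left adjoint to the inclusion of $\cS_1$. A right
adjoint is $F_1R_1$.
\end{proof}

\end{document}
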